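\documentclass[pre]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{The Mukherjee--Kundu wave equation: classification of regulated
rogue waves and accelerated $N$-soliton solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complex wave equation of Mukherjee and Kundu is known to have a
two-parameter rogue wave (RW) and an accelerated black soliton. We give a
$3\times3$ Lax pair for it and use it to find all RWs on the backgrounds
$Ae^{i\omega t}$ whose total variation decays at the Peregrine rate. They
exist only for $\omega=4A^2$. They consist of any finite number of pulses,
with free profiles and independent peak times. Their time dependence is rigid,
so that no RWs of higher order occur. On backgrounds with nonzero wave number,
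no smooth disturbance can appear from nowhere in Sobolev norm. These
backgrounds carry regular accelerated dark $N$-soliton solutions, which we
obtain for every $N$.
\end{abstract}
\maketitle

\section{Introduction}

Exact solutions that rise out of a plane wave and return to it are the
standard models of rogue waves (RWs). The best known is the Peregrine breather
\cite{Per} of the nonlinear Schr\"odinger (NLS) equation. Its height and width
are fixed by the background, which limits the events it can describe.

Mukherjee and Kundu \cite{MK} proposed a wave equation with a current-like
nonlinearity that is more flexible. They found a RW with two free parameters,
and a black soliton which accelerates although the coefficients are constant.
Their equation is the static reduction of the Kundu--Mukherjee--Naskar (KMN)
equation, and their RW is the static lump of Ref.~\cite{KMN}. For the KMN
equation there are also higher-order rational solutions \cite{QZH,Wen} and
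curved solitons containing an arbitrary function \cite{Muk}. The $2\times2$
Lax pair of Ref.~\cite{KMN}, however, imposes a second nonlinear equation on
the field, and so it does not apply to a general solution.

These works construct particular solutions, and they leave three questions
about the wave equation open. Has it a Lax pair without a side condition? On
which backgrounds do RWs exist, and exactly how far can they be regulated? Are
there dark solitons of different speeds that pass through each other? We
answer these questions below. The main result is the classification in
Theorem~\ref{th1}, which assumes no ansatz, rationality or analyticity.

{\it The wave equation and its Lax pair:}
In the light-cone coordinates $x=(T+X)/2$, $t=(T-X)/2$, which we call space
and time, the equation of Ref.~\cite{MK} is
$\psi_{xt}+2i\psi(\psi\psi_x^*-\psi^*\psi_x)=0$. Identify $\mathbb C$ with
$\mathbb R^2$ and write $[u,v]=\operatorname{Im}(u^*v)$ for the determinant of
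two vectors. The equation becomes
\begin{equation}
\psi_{xt}+4w\psi=0,\qquad w=[\psi,\psi_x]. \label{eq}
\end{equation}
For $A>0$, real $\theta$ and any real $C^1$ function $y$, it is invariant
under
\begin{equation}
\psi(x,t)\to Ae^{i\theta}\psi(y(x),A^2t). \label{sym}
\end{equation}
This is the freedom behind the arbitrary functions of Refs.~\cite{MK,Muk}.

Let $f\in\mathbb C$ and $g\in\mathbb C^2$, extend the determinant bilinearly,
and consider
\begin{equation}
f_x=[\psi_x,g],\quad g_x=\lambda f\psi_x,\qquad
f_t=\frac{4d}{\lambda},\quad g_t=4d\,\psi,\qquad d=f-[\psi,g]. \label{lax}
\end{equation}
The first two equations give $d_x=-\lambda wf$. Hence
\[
(f_x)_t-(f_t)_x=[\psi_{xt}+4w\psi,g],\qquad
(g_x)_t-(g_t)_x=\lambda f(\psi_{xt}+4w\psi),
\]
and the compatibility condition of (\ref{lax}) is exactly (\ref{eq}).

The spectral problem can be identified. For a smooth solution put
$I=[\psi_x,\psi_{xx}]$. Since $w_x=[\psi,\psi_{xx}]$, we have
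$I_t=-4ww_x+4w_xw=0$. Where $I\ne0$ we can make $I=1$ by (\ref{sym}). Then
$\psi_{xxx}=-\kappa\psi_x$ with $\kappa=[\psi_{xx},\psi_{xxx}]$, and
\begin{equation}
w_{xx}+\kappa w=1,\qquad \kappa_t=12w_x,\qquad
f_{xxx}+\kappa f_x=-\lambda f. \label{aN}
\end{equation}
The first and third relations follow by differentiating $w$ and $f$. For the
second, differentiate $\psi_{xxx}=-\kappa\psi_x$ in $t$ to get
$\kappa_t\psi_x=4(\psi+2w_x\psi_x+w\psi_{xx})$, and take the determinant with
$\psi_{xx}$.

The system (\ref{aN}) is known. It is the associated Novikov equation, a form
of the Hirota--Satsuma shallow water equation, with the Sawada--Kotera
spectral problem \cite{HS,HW,Mat,RS}. The function $\kappa$ is the affine
curvature of the curve $x\mapsto\psi$, whose link with the Sawada--Kotera
equation is described in Ref.~\cite{CQ}. The pair (\ref{lax}) is a relative of
the Lax pair of the Novikov equation \cite{HW,HLS}. To our knowledge, the
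connection of (\ref{eq}) with these systems has not been noticed. It will be
important that (\ref{lax}) remains valid when $I=0$.

\section{Classification of controllable rogue wave solutions}

The plane wave $B=Ae^{i(kx+\omega t)}$, $A>0$, solves (\ref{eq}) if and only
if $k(\omega-4A^2)=0$. Write $\psi=B(1+\epsilon)$. By a RW on $B$ we mean a
solution on the whole plane, with $\psi,\psi_x,\psi_{xt}$ continuous and
$\epsilon\not\equiv0$, such that
\begin{equation}
\epsilon(\pm\infty,t)=0,\qquad
\ell(t):=\int_{-\infty}^{\infty}|\epsilon_x|\,dx\le\frac{C}{1+|t|}.
\label{def}
\end{equation}
Here and below $C$ is a constant of any size. Condition (\ref{def}) holds for
every smooth rational $\epsilon$ that is $O((1+|x|+|t|)^{-1})$, because its
real and imaginary parts have a bounded number of monotone pieces in $x$. In
particular it holds for the Peregrine breather and for the RW of
Ref.~\cite{MK}.

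\begin{theorem}\label{th1}
Let $k=0$. RWs exist if and only if $\omega=4A^2$. They are then exactly the
functions
\begin{equation}
\psi=Ae^{4iA^2t}\Big[1-\sum_{j=1}^{N}
\frac{h_j(x)\,(1-4is_j)}{1+4h_j(x)\,s_j^2}\Big],\qquad s_j=A^2(t-\tau_j),
\label{rw}
\end{equation}
where $N\ge1$ is finite, the $\tau_j$ are real, and the $h_j\ge0$ are nonzero
$C^1$ functions that vanish at $\pm\infty$ and satisfy
\begin{equation}
h_ih_j=0\quad(i\neq j),\qquad
\sup_{\mu\ge0}\,(1+\mu)\int\frac{|h_j'|\,dx}{(1+\mu h_j)^2}<\infty .
\label{hc}
\end{equation}
\end{theorem}

The integral condition holds whenever $h_j$ has finitely many monotone pieces,
since each piece contributes at most $\min(\max h_j,1/\mu)$ to the integral.
Up to a sign, the RW of Ref.~\cite{MK} is the case $A=N=1$, $\tau_1=0$,
$h_1=1/(c+\alpha x^2)$.

On the remaining backgrounds we need more smoothness, but no rate of decay.

\begin{theorem}\label{th2}
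Let $k\ne0$. Let $\psi=B(1+\epsilon)$ be a smooth solution with
$\epsilon(-\infty,t)=0$, such that $\epsilon_x$ is continuous in $t$ with
values in $L^1\cap H^m$ for every $m$. If
$\ell(t)+\|\epsilon_x(\cdot,t)\|_{H^4}\to0$ along some sequence of times, then
$\psi\equiv B$.
\end{theorem}

{\it What can be regulated:}
Where $h_j>0$, the amplitude at time $\tau_j$ is $A|1-h_j(x)|$. The whole
profile of each pulse is therefore free. Crests of any heights $\ge2A$ can be
placed at any finite set of space-time points with distinct $x$.

The duration is not free. With $h=h_j(x)>0$ and $D=1/h+4s_j^2$,
\[
|\psi|^2=A^2\big(1+2/D+(1-4/h)/D^2\big).
\]
The maximum $H$ of $|\psi|/A$ over time is $h-1$ for $h\ge3$, and is less than
$2$ for $h<3$. Also $-\operatorname{Re}\epsilon=1/D$ is a Lorentzian in $t$.
Its full width at half maximum $\Delta$ therefore obeys
\begin{equation}
A^2\Delta\sqrt{H+1}=1 \label{law}
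\end{equation}
for every RW with $k=0$, at every $x$ where $H\ge2$.

{\it Proof of Theorem \ref{th1}:}
We view $x\mapsto\psi(x,t)$ as a moving plane curve. The Lax pair will force
the curve to consist of straight segments, and a corner away from the
background will cause a singularity.

By (\ref{sym}) take $A=1$. Put $\epsilon=a+ib$, $u=1+\epsilon$ and $p=u_x$,
and let $\|\cdot\|$ be the $L^1$ norm in $x$. Equation (\ref{eq}) reads
\begin{equation}
p_t=-i\omega p-4[u,p]u,\qquad u=1+\int_{-\infty}^xp\,dx. \label{ode}
\end{equation}
This is an ordinary differential equation in $L^1$ with a locally Lipschitz
right side, so its solutions are unique. Call a nonzero solution
$p\in C^1(\mathbb R;L^1)$ {\it admissible} if $\ell=\|p\|\le C/(1+|t|)$. Every
RW is admissible, because $u$ is bounded and hence
$|p(x,t)|\le e^{C|t|}|p(x,0)|$. Steps 1--6 apply to all admissible solutions.

\smallskip\noindent{\it Step 1: straight pieces.}
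Suppose that $u(x,0)=u(x_1,0)+\sigma(x)e$ on a bounded interval $[x_1,x_2]$,
with $\sigma$ real and $e\neq0$ a fixed vector. Put $U(t)=u(x_1,t)$ and define
$v(t)$, $F(t)$ by
\begin{equation}
v'=-i\omega v-4[U,v]U,\quad v(0)=e,\qquad F'=2[U,v],\quad F(0)=0. \label{vF}
\end{equation}
Then, on this interval and for all $t$,
\begin{equation}
u=U+\frac{\sigma v}{1+\sigma F},\qquad 1+\sigma F>0. \label{line}
\end{equation}
Indeed, this expression has $p=\sigma'v/(1+\sigma F)^2$, and it satisfies the
first equation in (\ref{ode}) by (\ref{vF}). By uniqueness it equals $u$ as
long as the denominator stays positive on $[x_1,x_2]$. The denominator cannot
reach zero, since $v$ never vanishes and $u$ is bounded. (For the NLS
equation, solutions lying on a moving line form the ansatz of
Ref.~\cite{AEK}.)

\smallskip\noindent{\it Step 2: segments that start at the background.}
Put $\nu=[\epsilon,p]$ and $R=\epsilon_t+i\omega\epsilon+4b+2b\epsilon$. Using
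$[u,p]=b_x+\nu$ and $b_x\epsilon-bp=\nu$ in (\ref{ode}), we find
\[
R_x=-(6+4\epsilon)\nu,\qquad \nu_t=[R,p]+2b\nu .
\]
Since $R(-\infty,t)=0$, it follows that $|R|\le C\|\nu\|$ and
\begin{equation}
\|\nu_t\|\le C\ell(t)\|\nu\|. \label{nu}
\end{equation}

Suppose that $\nu=0$ at $t=0$. Then $\nu$ and $R$ vanish for all $t$. For each
$x$, the equation $R=0$ is solved by $\epsilon=v/(1+F)$, where
$v=v_1+iv_2$ and
\[
v_1'=(\omega-4)v_2,\quad v_2'=-\omega v_1,\quad F'=2v_2,\qquad
v(0)=\epsilon(x,0),\quad F(0)=0 .
\]
If $\epsilon(x,0)=0$, then $\epsilon(x,t)=0$ for all $t$. Take a point where
$\epsilon(x,0)\ne0$. There $1+F$ has no zero.

If $\omega\ne4$, then $F=2(v_1-v_1(0))/(\omega-4)$, so
$|\epsilon|\ge |v|/(C+C|v|)$. Hence $v\to0$ as $t\to\pm\infty$. This is
impossible for a nonzero solution of a linear system with constant
coefficients. So $\omega=4$, and $v_1$ is constant. It is not zero, since
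otherwise $1+F$ would be a nonconstant linear function. Thus
$v=v_1(1-4is)$, where $s=t-\tau$ and $\tau=b(x,0)/(4a(x,0))$. Integrating $F$,
and using again that $1+F$ has no zero, we get
\begin{equation}
\omega=4,\qquad \epsilon=-\frac{1-4is}{D},\qquad D=\frac1h+4s^2,\qquad
h=h(x)>0. \label{one}
\end{equation}
Since $\nu=0$, $\tau$ is constant on each component of the open set
$\{x:\epsilon(x,0)\neq0\}$.

\smallskip\noindent{\it Step 3: a corner is impossible.}
In Step 1, let $\omega=4$ and $\sigma\not\equiv0$, and let $U-1$ have the form
(\ref{one}). We claim that $e$ is parallel to $U(0)-1$.

Substitution shows that $v_0=(1-4is)/D^2$ solves the linear equation in
(\ref{vF}). That equation has zero trace as a real system, so $c=[v_0,v]$ is
constant. If the claim fails, then $c\ne0$. Put $\phi=[U,v]$ and
$\phi_0=[U,v_0]=-4s/D^2$. From $\phi'=[U'+4iU,v]$ and the same formula for
$\phi_0$,
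\[
\phi_0\phi'-\phi_0'\phi=c\,[U,U'+4iU]\to4c\qquad(s\to\pm\infty).
\]
Now $\phi_0\sim-1/(4s^3)$. Therefore, at both ends of the time axis,
\[
(\phi/\phi_0)'\sim64cs^6,\qquad \phi\sim-\tfrac{16}{7}cs^4,\qquad
F\sim-\tfrac{32}{35}cs^5 .
\]
So $F$ takes every real value. This contradicts $1+\sigma F>0$.

\smallskip\noindent{\it Step 4: the band $0<\omega<4$.}
Here the linear part $p\mapsto-i\omega p-4\operatorname{Im}p$ of (\ref{ode})
has the real eigenvalues $\pm\gamma$, $\gamma=\sqrt{\omega(4-\omega)}$. The
remainder is bounded by $C\ell|p|$. Let $\ell_\pm$ be the $L^1$ norms of the
two eigencomponents of $p$. They are locally Lipschitz, and for almost all
large $t$,
\[
|\ell_\pm'\mp\gamma\ell_\pm|\le\tfrac{\gamma}{4}(\ell_++\ell_-),
\qquad\text{so}\qquad
(\ell_+-\ell_-)'\ge\tfrac{\gamma}{2}(\ell_++\ell_-).
\]
As $\ell_\pm$ are bounded, $\int_0^\infty\ell\,dt<\infty$. Then (\ref{nu})
gives $\|\nu(0)\|\le C\|\nu(t)\|\le C\ell(t)^2\to0$. By Step 2, $\omega=4$,
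a contradiction. This band is excluded from now on.

\smallskip\noindent{\it Step 5: the transfer matrix is a polynomial.}
In the frame rotating with the background, the coefficient matrices of the
$x$ and $t$ parts of (\ref{lax}) are
\[
L=\begin{pmatrix}0&-b_x&a_x\\ \lambda a_x&0&0\\ \lambda b_x&0&0\end{pmatrix},
\qquad
V=\begin{pmatrix}
4/\lambda&4b/\lambda&-4(1+a)/\lambda\\
4(1+a)&4(1+a)b&\omega-4(1+a)^2\\
4b&4b^2-\omega&-4(1+a)b\end{pmatrix}.
\]
Let $M_x=LM$, with $M$ equal to the identity at $x=-\infty$. Its Volterra
series shows that $M$ is entire in $\lambda$ and $C^1$ in $t$. By
compatibility, $M_t-VM$ solves the same equation in $x$. Hence
$M_t=VM-MV|_{x=-\infty}$. If $\Phi_t=V\Phi$, with $\Phi$ equal to the identity
at $t=0$, then for any $t_*$,
\begin{equation}
M(x,0)=\Phi(x,t_*)^{-1}M(x,t_*)\,\Phi(-\infty,t_*). \label{M}
\end{equation}

For $|\lambda|\ge1$ we choose $t_*\ge1$, a matrix $S(t)$ and a matrix $S_*$
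with two properties, uniformly in $x$ and $\lambda$:
\begin{itemize}
\item[(i)] $SVS^{-1}+S_tS^{-1}$ is anti-Hermitian up to $O(1/t)$ for
$1\le t\le t_*$;
\item[(ii)] $\|S_*LS_*^{-1}\|=O(1)$ at $t=t_*$.
\end{itemize}
The time $t_*$ and the matrices $S^{\pm1}$, $S_*^{\pm1}$ will be
$O(|\lambda|)$. Note that $V$ is bounded for $0\le t\le1$. Gronwall's
inequality then bounds each factor in (\ref{M}) by $C|\lambda|^C$.

\noindent{\it Case} $\omega<0$ or $\omega>4$: Take $t_*=|\lambda|^{1/2}$ and
$S_*=\diag(t_*,1,1)$. Property (ii) follows from $t_*\ell(t_*)\le C$. For
$1\le t\le t_*$, $V$ differs by $O(1/t)$ from its value at $a=b=1/\lambda=0$.
That matrix has the distinct eigenvalues $0,\pm i\sqrt{\omega(\omega-4)}$. A
constant $S$ that diagonalizes it gives (i).

\noindent{\it Case} $\omega=0$: Take the same $t_*$ and $S_*$, and
$S=\diag(t,1,t)$. Every entry of $SVS^{-1}$ is $O(1/t)$.

\noindent{\it Case} $\omega=4$: We first improve the decay of $a$. Equation
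(\ref{ode}) gives
\[
a_{xt}=-4a(2+a)b_x+4b(1+a)a_x,\qquad b_{xt}=-4a_x-4b[u,p].
\]
Since $|a|\le\|a_x\|$, for $t\ge1$ we have $\|a_{xt}\|\le(C/t)\|a_x\|$ and
$\|b_{xt}+4a_x\|\le C/t^2$. By the first bound there is a fixed $\delta>0$
such that $\|a_x(t')-a_x(t)\|\le\frac12\|a_x(t)\|$ for
$t\le t'\le(1+\delta)t$. Integrating the second bound over this interval,
\[
2\delta t\,\|a_x(t)\|\le\ell(t)+\ell((1+\delta)t)+C/t .
\]
Hence $|a|\le\|a_x\|\le C/t^2$. Now take $t_*=|\lambda|^{1/3}$,
$S=\diag(t^2,t,1)$ and $S_*=S(t_*)$. Conjugation by $S$ multiplies the
$(i,j)$ entry by $t^{j-i}$. So every entry of $SVS^{-1}$ is $O(1/t)$, and the
nonzero entries of $S_*LS_*^{-1}$ have modulus $t_*^2|a_x|$ or $t_*|b_x|$.
This gives (i) and (ii).

In all three cases Liouville's theorem shows that $M(x,0)$ is a polynomial in
$\lambda$, whose degree is bounded independently of $x$.

\smallskip\noindent{\it Step 6: removing retraced segments.}
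We lower the degree by cutting off segments that the curve traverses out and
back. This is in the spirit of the reduction of tree-like paths in
Ref.~\cite{HL}, although no result from there is needed.

Write the first column of $M(x,0)$ as $(f,g)=\sum_j\lambda^j(f_j,g_j)$, with
$f_j\in\mathbb R$ and $g_j\in\mathbb R^2$. Then $f_0=1$ and $g_0=0$. For
$j\ge1$, almost everywhere,
\[
g_j'=f_{j-1}p,\qquad f_j'=[p,g_j],
\]
and $f_j,g_j$ vanish at $-\infty$. In particular $g_1=\epsilon$.
Differentiation in $x$ also verifies the identity
\begin{equation}
\lambda f(\lambda)f(-\lambda)-[g(\lambda),g(-\lambda)]=\lambda. \label{inv}
\end{equation}
Call the largest $n$ with $g_n\not\equiv0$ the {\it index} of the solution. It
is finite by Step 5, and $n\geq1$. From $g_{n+1}=0$ we get $f_np=0$, and so
$f_nf_n'=0$. Thus $f_j\equiv0$ for all $j\ge n$, and $[p,g_n]=0$. For $n=1$
this says that $\nu=0$ at $t=0$.

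Suppose that $n\ge2$, and let $J=(x_1,x_2)$ be a component of
$\{g_n\ne0\}$. On $J$ we have $[g_n,g_n']=f_{n-1}[g_n,p]=0$. So $g_n$ has a
fixed direction $e$, and $p=\sigma'e$ with $\sigma$ real and $\sigma(x_1)=0$.
Since $g_n(x_1)=0$, the coefficient of $\lambda^{2n-1}$ in (\ref{inv}) gives
$f_{n-1}(x_1)=0$. The number $c=[e,g_{n-1}]$ is constant on $J$, because
$g_{n-1}'$ is parallel to $e$. Two integrations give
\[
f_{n-1}=c\sigma,\qquad g_n=\tfrac12c\sigma^2e\qquad\text{on }J .
\]
Therefore $c\ne0$ and $\sigma\neq0$ on $J$. In particular
$g_{n-1}(x_1)\ne0$, so $x_1$ is finite.

If $x_2$ is finite too, then $\sigma(x_2)=0$, and Step 1 gives
$u(x_2,t)=u(x_1,t)$ for all $t$. Moreover $M(x_2,0)=M(x_1,0)$, since on $J$
the matrix $L$ is $\sigma'$ times a constant matrix.

Now replace $p$ by zero on all the components $J$, for all $t$. The functions
$p(\cdot,t)$ and $M_x(\cdot,0)$ are integrable and have zero integral over
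each bounded component. Hence, outside the components, this operation changes
neither $u(x,t)$ nor $M(x,0)$. On each component it replaces them by their
values at $x_1$. The result is again an admissible solution of (\ref{ode}).
Its index is exactly $n-1$, because $g_{n-1}(x_1)\ne0$.

Repeating the operation, we reach an admissible solution of index $2$. It has
a straight piece starting at some $x_1$, with $c=[e,\epsilon(x_1,0)]\ne0$. One
more operation gives index $1$ and does not change $U(t)=u(x_1,t)$. By Step 2,
$\omega=4$ and $U-1$ has the form (\ref{one}). The solution of index $2$ then
contradicts Step 3. Hence the original index is $1$, and (\ref{one}) holds.

\smallskip\noindent{\it Step 7: conclusion.}
For a RW, (\ref{one}) shows that each component of $\{\epsilon(x,0)\ne0\}$
contributes at least $(2+o(1))/|t|$ to $\ell(t)$. By (\ref{def}) there are
finitely many components. Let $\tau_j$ be the value of $\tau$ on the $j$th.
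Put $h_j=-a(\cdot,\tau_j)$ there and $h_j=0$ elsewhere. Since $a\le0$
everywhere, $a_x$ vanishes at the finite endpoints, so $h_j$ is $C^1$. This
gives (\ref{rw}).

Conversely, let the $h_j\ge0$ be $C^1$, with $h_ih_j=0$ for $i\ne j$. Where
$h_j>0$, formula (\ref{rw}) is the expression (\ref{line}) with $U=1$,
$v=-(1-4is_j)$, $F=4s_j^2$ and $\sigma=h_j$, the origin of time being
$\tau_j$. So it solves (\ref{eq}) there. Where all $h_j$ vanish, $\psi_x=0$
for all $t$, and (\ref{eq}) holds trivially. Finally,
\[
\ell(t)=\sum_j\sqrt{1+16s_j^2}\int\frac{|h_j'|\,dx}{(1+4s_j^2h_j)^2},
\]
so the bound in (\ref{def}) is equivalent to the bound in (\ref{hc}).
\hfill$\square$

\medskip
{\it Proof of Theorem \ref{th2}:}
By (\ref{sym}) take $A=k=1$. The quantity $I$ is independent of $t$ and tends
to $1$ along the given sequence. So $I\equiv1$, and (\ref{aN}) holds. Put
\[
q=\kappa-1,\qquad z=w-1,\qquad r=q_{xx}+q,\qquad P=q^2+q_x^2 .
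\]
We have $q=[\psi_{xx},(\psi_{xx}+\psi)_x]$ and $w_x=[\psi,\psi_{xx}+\psi]$,
where $\psi_{xx}+\psi=B(\epsilon_{xx}+2i\epsilon_x)$. Thus $q$ and
$q_t=12w_x$ are continuous in $t$ with values in every $H^m$. The function
$\delta(t)=\sup_x(|q|+|z|+|z_x|)$ is continuous. Both $\delta$ and
$\|q\|_{H^2}$ tend to zero along the sequence.

We use the following combination of the known Sawada--Kotera integrals (see,
e.g., Ref.~\cite{RS}):
\[
E=\int\Big(r^2+(q^2-q_x^2)\,r+\tfrac13q^4\Big)dx .
\]
Its variational derivative is
$G=2(r_{xx}+r)+3q_x^2+6qq_{xx}+3q^2+\frac43q^3$. With $Y=2(r+q^2)$, expansion
gives $G_x=Y_{xxx}+\kappa Y_x$. By (\ref{aN}),
\[
w_xG=(wG-wY_{xx}+w_xY_x-Y)_x .
\]
Hence $dE/dt=12\int w_xG\,dx=0$, and so $E=0$ for all $t$.

It remains to show that $E$ controls $r$ when $\delta$ is small. We have
$P_x=2q_xr$ and, by (\ref{aN}), $z_{xx}+z=-qw$. So $W=z_xq-zq_x$ satisfies
$W_x=-wq^2-zr$ and $|W|\le\delta\sqrt P$. Integration by parts gives
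\begin{align*}
\int wq^2P&=\int(2Wq_x-zP)\,r\le3\delta\int P|r|,\\
\int q_x^2P&=\int q^2P-\int qr(P+2q_x^2)\le\int q^2P+3\delta\int P|r| .
\end{align*}
If $\delta\le\frac12$, then $w\ge\frac12$, and these inequalities yield
$\int P^2\le15\delta\int P|r|$. Thus
$\|P\|_{L^2}\le15\delta\|r\|_{L^2}$, and
\[
0=E\ge(1-15\delta)\|r\|_{L^2}^2 .
\]
At any time with $\delta<1/15$ we get $r=0$, and then $q=0$ because
$q\in L^2$. So $\psi_{xxx}+\psi_x=0$, and $\psi-B$ is periodic in $x$. It
vanishes at $-\infty$, hence identically. The set of times at which $\psi=B$
is therefore nonempty, open and closed. \hfill$\square$

\medskip
{\it Role of the background and of modulation instability:}
For $k=0$, small disturbances grow at the rate $\sqrt{\omega(4A^2-\omega)}$
when $0<\omega<4A^2$ (Step 4). Modulation instability was suggested in
Ref.~\cite{MK} as the origin of the RW. Theorem~\ref{th1} shows that the
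unstable band itself carries no RW. They occur only at its upper edge.

The algebraic decay in time of (\ref{rw}) can be avoided by chirping the
background. Let $\chi=\frac12\arctan\sinh2t$, so that
$\chi'=\sech2t=\cos2\chi$. Then $U=e^{i(2t-3\chi)}$, $v=\chi'e^{i\chi}U$ and
$F=2(1-\cos\chi)$ satisfy (\ref{vF}) with $\omega=0$, since
$v'/v=-4e^{-i\chi}\sin\chi$. By the computation in Step 1,
\begin{equation}
\psi=e^{i(2t-3\chi)}\Big[1+
\frac{\sigma(x)\,e^{i\chi}\sech2t}{1+2\sigma(x)(1-\cos\chi)}\Big]
\end{equation}
solves (\ref{eq}). As $0\le F<1$, it is regular for every $C^1$ function
$\sigma\ge-1$. Its background has unit amplitude, its profile
$|\psi(x,0)|=1+\sigma(x)$ is arbitrary, and it is exponentially localized in
time.

\section{Accelerated dark $N$-soliton solutions}

The backgrounds with $k\neq0$ support dark solitons. The multi-kink patterns
of Ref.~\cite{MK} are images of a single black soliton under (\ref{sym}). We
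now give solitons of different depths and speeds, which do interact.

\begin{theorem}\label{th3}
Let $0<K_1<\dots<K_N$ and $A>0$. Let the $\eta_j^0$ be real constants and let
$y(x)$ be any real $C^1$ function. Put
\begin{gather*}
\eta_j=K_j\big(y(x)-c_jt\big)+\eta_j^0,\qquad c_j=\frac{12A^2}{K_j^2+1},\qquad
\beta_j=\frac{(K_j-i)(K_j-2i)}{(K_j+i)(K_j+2i)},\\
\Gamma_{jl}=\frac{(K_j-K_l)^2\,(K_j^2-K_jK_l+K_l^2+3)}
{(K_j+K_l)^2\,(K_j^2+K_jK_l+K_l^2+3)} .
\end{gather*}
For $S\subseteq\{1,\dots,N\}$ let $\Gamma_S$ be the product of the
$\Gamma_{jl}$ over the pairs $j<l$ in $S$. Then
\begin{equation}
\psi=Ae^{i(y(x)+4A^2t)}\,
\frac{\sum_S\Gamma_S\prod_{j\in S}\beta_je^{\eta_j}}
{\sum_S\Gamma_S\prod_{j\in S}e^{\eta_j}} \label{sol}
\end{equation}
solves (\ref{eq}) on the whole plane, and $|\psi|\le A$.
\end{theorem}

The denominator is the known tau function of (\ref{aN}) \cite{HS,Mat,RS}, and
the shift that produces the numerator is the standard one of the BKP hierarchy
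\cite{DJKM}. What has to be shown is that their ratio solves (\ref{eq}).

{\it Proof:} Regularity and the bound follow from $\Gamma_S>0$ and
$|\beta_j|=1$. By (\ref{sym}) take $A=1$ and $y=x$. Define
\[
p_j=\frac{K_j}2+i\sqrt{\frac{K_j^2+4}{12}},\quad q_j=-p_j^*,\quad
\xi(z)=zx-\frac{4t}z,\quad
b_j(z)=\frac{(z-p_j)(z+q_j)}{(z+p_j)(z-q_j)} .
\]
The points $\pm p_j,\pm q_j,0,\pm i$ are distinct. Since
$|p_j|^2=(K_j^2+1)/3$, we have
\[
p_j^3+p_j=q_j^3+q_j,\qquad \xi(p_j)-\xi(q_j)=\eta_j-\eta_j^0,\qquad
b_j(z)=\frac{z^2-K_jz+|p_j|^2}{z^2+K_jz+|p_j|^2}.
\]
Thus $b_j(0)=b_j(\infty)=1$, $b_j(i)=\beta_j$ and $b_j(-z)=1/b_j(z)$. For
$l\ne j$,
\[
b_l(p_j)=\frac{(K_j-K_l)(3p_j-K_j-K_l)}{(K_j+K_l)(3p_j-K_j+K_l)},\qquad
\frac{b_l(p_j)}{b_l(q_j)}=|b_l(p_j)|^2=\Gamma_{jl}.
\]

Let $m(z)$ be the fraction in (\ref{sol}) with $\beta_j$ replaced by $b_j(z)$,
and put $\Psi(z)=e^{\xi(z)}m(z)$. Then $\Psi(i)=\psi$, $\Psi(-i)=\psi^*$ and
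$m(\infty)=1$. Near zero, $m=1+m_1z+O(z^2)$. Only the subsets containing $j$
contribute to the poles at $q_j$ and $-p_j$. Only the other subsets contribute
to the values at $p_j$ and $-q_j$. The relations above therefore give
\begin{equation}
\Res_{z=q_j}\Psi=d_jq_j\Psi(p_j),\qquad
\Res_{z=-p_j}\Psi=d_jp_j\Psi(-q_j),\qquad
d_j=2e^{\eta_j^0}\frac{q_j-p_j}{q_j+p_j}. \label{res}
\end{equation}
These conditions are preserved by $\partial_x$, by $\partial_t$ and by
multiplication by functions of $(x,t)$.

If $Z_1$ and $Z_2$ satisfy (\ref{res}), the simple poles of $Z_1(z)Z_2(-z)/z$
at $q_j$ and $p_j$ have the opposite residues $\pm d_jZ_1(p_j)Z_2(-q_j)$. The
residues at $-q_j$ and $-p_j$ cancel in the same way. Both cancellations
survive division by $z^3+z$.

Apply this to the rational function $\Psi_x(z)\Psi(-z)/(z^4+z^2)$, which is
$O(z^{-3})$ at infinity. Its residue at $0$ is $1+m_{1x}$, and its residues at
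$\pm i$ add up to $-[\psi,\psi_x]$. Hence $w=1+m_{1x}$.

Next put $Z=\Psi_{xt}+4w\Psi$. The rational function
\[
e^{-\xi}Z=m_{xt}+zm_t-4m_x/z+4(w-1)m
\]
is bounded at infinity, and it vanishes at $z=0$ because $w=1+m_{1x}$. The
residue theorem for $Z(z)Z(-z)/z$ shows that it vanishes at infinity too. It
is therefore a sum of $2N$ simple fractions, with poles $q_j$ and $-p_j$. By
(\ref{res}), the vector $\rho$ of their coefficients satisfies $\rho=Q\rho$,
where $Q=O(\max_je^{\eta_j})$. So $Z=0$ on the nonempty open set where all
$e^{\eta_j}$ are small. By analyticity in $(x,t)$, $Z=0$ everywhere. Setting
$z=i$ gives (\ref{eq}). \hfill$\square$

\smallskip\noindent{\it Case} $N=1$: The intensity is
\[
|\psi|^2=A^2\Big[1-\frac{9K_1^2}{(K_1^2+1)(K_1^2+4)}
\sech^2\frac{\eta_1}2\Big].
\]
For $K_1=\sqrt2$ this is the black soliton of Ref.~\cite{MK}. All other values
give grey solitons. For smooth $y$ with $y'\ne0$, the centre has velocity
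$c_1/y'$ and acceleration $-c_1^2y''/y'^3$.

\smallskip\noindent{\it Case} $N\ge2$: Let $y$ map the line monotonically onto
itself, and keep $\eta_j$ fixed. As $t\to+\infty$, $\eta_l\to+\infty$ for
$l>j$ and $\eta_l\to-\infty$ for $l<j$. As $t\to-\infty$ the roles are
exchanged. In each limit (\ref{sol}) reduces, up to a constant phase, to the
single soliton with parameter $K_j$. Its argument $\eta_j$ is increased by
$\sum\ln\Gamma_{jl}$, summed over those $l$ for which $\eta_l\to+\infty$. The
collisions are therefore elastic, and the $j$th soliton is displaced by
\[
\Delta y_j=\frac1{K_j}\Big(\sum_{l<j}\ln\Gamma_{jl}
-\sum_{l>j}\ln\Gamma_{jl}\Big).
\]

\section{Concluding remarks}

The Mukherjee--Kundu equation has a $3\times3$ Lax pair with no side
condition. On the backgrounds $Ae^{i\omega t}$, its RWs are exactly the
functions (\ref{rw}). The number, profiles and peak times of the pulses can be
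chosen freely, while the carrier frequency and the height--duration law
(\ref{law}) cannot. Backgrounds with nonzero wave number carry the accelerated
$N$-soliton solutions (\ref{sol}), but no RWs in the class of
Theorem~\ref{th2}. All these statements apply equally to the static solutions
of the KMN equation.

The classification uses the Peregrine rate in (\ref{def}). We have not
determined whether essentially different waves exist when the total variation
decays more slowly, and we have not studied stability.

\end{document}
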